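\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Ld}{L^{d}_{01}}
\newcommand{\Lnd}{L^{nd}_{01}}

\title[Effective inseparability and embeddings]
{Effective inseparability, prime decompositions, and embeddings of
lattices and semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Andrews and Sorbi proved that every c.e.\ pre-order computably embeds in
every non-trivial interval of every effectively inseparable (e.i.)
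pre-lattice. We determine exactly when such embeddings can also preserve
operations. A c.e.\ upper pre-semilattice embeds in every e.i.\
pre-lattice if and only if each principal filter is, effectively, a finite
intersection of c.e.\ prime sets (Theorem~\ref{thm:semi}). A c.e.\
pre-lattice embeds in every e.i.\ pre-lattice if and only if it is
distributive, it has this property and the dual one, and an
$\omega$-c.e.\ set separates its join-reducible elements from its
meet-reducible ones (Theorem~\ref{thm:lat}). It follows
(Corollary~\ref{cor:free}) that c.e.\ pre-orders can be embedded so that no
unnecessary inequality holds between meets and joins. We also show that
precomplete c.e.\ upper pre-semilattices, and precomplete c.e.\
distributive pre-lattices, are universal in their respective classes
(Theorem~\ref{thm:precomplete}). Finally (Theorem~\ref{thm:uei}) we answer
an open question by building a uniformly effectively inseparable ceer that
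is not uniformly finitely precomplete.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{c.e.\ pre-lattice} is a structure
$L=\langle\omega,\wedge,\vee,\le_L\rangle$ with computable operations and a
computably enumerable (c.e.) pre-ordering, whose quotient by the induced
equivalence relation $\equiv_L$ is a lattice with meet $\wedge$ and join
$\vee$. C.e.\ upper pre-semilattices, c.e.\ distributive pre-lattices and so
on are defined in the same way. A non-trivial bounded c.e.\ pre-lattice is
\emph{effectively inseparable} (\emph{e.i.}) if the classes $[0]_L,[1]_L$ of
its bounds form an e.i.\ pair. Here a disjoint pair $(A,B)$ is e.i.\ if it
has a \emph{productive function}: a partial computable $p$ such that
$p(i,j)$ is defined and lies outside $W_i\cup W_j$ whenever $W_i\supseteq A$
and $W_j\supseteq B$ are disjoint. The standard examples are lattices of
sentences ordered by provable implication.

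Montagna and Sorbi~\cite{MS}, building on Pour-El and Kripke~\cite{PK},
showed that every c.e.\ Boolean pre-algebra computably embeds in every e.i.\
Boolean pre-algebra. For e.i.\ pre-lattices they could embed all decidable
pre-orders. Andrews and Sorbi~\cite[Theorem~4.2, Corollary~5.3]{AS} solved
the problem that this left open: every c.e.\ pre-order computably embeds in
every non-trivial interval of every e.i.\ pre-lattice. Pianigiani and
Sorbi~\cite{PS} later obtained this conclusion for lattices of sentences of
several weak theories.

The theorem of Andrews and Sorbi concerns the ordering alone. They show that
it cannot be extended to all c.e.\ distributive pre-lattices, since no
infinite Boolean algebra is a sublattice of a free distributive lattice. In
this paper we keep their hypothesis and find exactly how far the conclusion
extends, both for one operation (Theorem~\ref{thm:semi}) and for two
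(Theorem~\ref{thm:lat}). In both cases the criterion refers only to the
structure being embedded, and two free e.i.\ pre-lattices account for all
obstructions. Theorem~\ref{thm:lat} can be read as an effective counterpart
of the description, by Galvin and J\'onsson~\cite{GJ}, of the distributive
sublattices of free lattices. The theorem of Andrews and Sorbi is not used in
our proofs. It follows, in a stronger form, by applying
Theorem~\ref{thm:semi} to the free semilattice over a pre-order
(Corollary~\ref{cor:free}).

We then vary the hypothesis. Among e.i.\ distributive pre-lattices there is a
least one under embeddings (Theorem~\ref{thm:distr}). We do not obtain an
intrinsic description of the c.e.\ pre-lattices that embed in it, and we
disprove the natural candidate (Theorem~\ref{thm:counter}). It is observed
in~\cite{AS} that an e.i.\ upper pre-semilattice need not embed all c.e.\
pre-orders. We show that precompleteness repairs this, and even yields all
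c.e.\ upper pre-semilattices, whereas uniform finite precompleteness does not
(Section~\ref{sct:meets}). Finally, \cite{AS} shows that uniform effective
inseparability and uniform finite precompleteness coincide for c.e.\
pre-lattices. Whether they coincide for all c.e.\ equivalence relations
(\emph{ceers}) was left open in~\cite{ceers,AS}. We show that they do not
(Theorem~\ref{thm:uei}).

\subsection{Further notations and terminology}
A \emph{$\vee$-embedding} of $S$ in $L$ is a computable function $f$ such
that $a\le_S b\Leftrightarrow f(a)\le_L f(b)$ and
$f(a\vee b)\equiv_L f(a)\vee f(b)$ for all $a,b$. A \emph{lattice embedding}
preserves $\wedge$ as well. Bounds need not be preserved. A
\emph{non-trivial interval} is a set $[u,v]_L=\{x:u\le_L x\le_L v\}$ with
$u<_L v$. We write $\up a$ and $\dn a$ for the sets of elements above and
below $a$. An element is \emph{join-reducible} if it is equivalent to the
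join of two strictly smaller elements; \emph{meet-reducible} is dual. Empty
joins are $0$ and empty meets are $1$. A set $J$ is \emph{$\omega$-c.e.} if
it has a computable approximation $J_s(a)$ whose number of changes at $a$ is
bounded by a computable function of $a$.

\section{Free pre-lattices and effective inseparability}

By a \emph{term} we mean a lattice term in $0,1$ and variables
$x_0,x_1,\dots$. Let $U,V$ be disjoint c.e.\ sets of variables. Write
$s\le^{nd}t$ if $s\le t$ holds in every bounded lattice whenever the
variables in $U$ have value $0$ and those in $V$ have value $1$. Call a
$\{0,1\}$-valued assignment \emph{admissible} if it is $0$ on $U$ and $1$ on
$V$, and write $s\le^d t$ if $s(\alpha)\le t(\alpha)$ for every admissible
$\alpha$. These relations make the set of terms into c.e.\ pre-lattices
$F^{nd}(U,V)$ and $F^d(U,V)$. Their quotients are the free bounded lattice
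and the free bounded distributive lattice on the variables outside $U\cup V$.
For a fixed e.i.\ pair $(U,V)$ we get the e.i.\ pre-lattices $\Lnd$ and
$\Ld$ of~\cite{AS}, where this way of producing examples is credited to
Shavrukov.

We use two classical results.

\begin{fact}[Smullyan~\cite{Smullyan}]\label{fact:smullyan}
If $(A,B)$ is an e.i.\ pair of c.e.\ sets and $(A',B')$ is a disjoint pair of
c.e.\ sets, then some computable function maps $A'$ into $A$ and $B'$ into
$B$.
\end{fact}

\begin{fact}[Whitman~\cite{Whitman}; see~{\cite[Chapter~I]{FJN}}]
\label{fact:whitman}
Free bounded lattices have decidable word problem. None of their elements is
both join-reducible and meet-reducible, and the generators and the bounds are
neither.
\end{fact}

The next lemma is the only place where the proofs of the main theorems use
the effective inseparability of the target. Its method, which turns an
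unwanted inequality into a contradiction by the Recursion Theorem, is that of
``action $\diamondsuit$'' in~\cite{AS}.

\begin{lemma}\label{lem:sandwich}
Let $L$ be an e.i.\ pre-lattice, let $u<_L v$, and let $U,V$ be disjoint
c.e.\ sets of variables. There is a computable map $h$ from terms to
$[u,v]_L$, commuting with $\wedge$ and $\vee$, such that
\[
s\le^{nd}t\ \Rightarrow\ h(s)\le_L h(t)\ \Rightarrow\ s\le^d t .
\]
\end{lemma}

\begin{proof}
By Fact~\ref{fact:smullyan} there is a computable $k$ such that
$k(e,i)\equiv_L\phi_e(i)$ whenever $\phi_e(i)\in\{0,1\}$. Let $e$ be an index
that we control by the Recursion Theorem. Define $h(0)=u$, $h(1)=v$ and
$h(x_i)=u\vee(v\wedge k(e,i))$, and extend $h$ to all terms.

At stage $n$ put $\phi_e(i)=0$ if $x_i\in U_n$ and $\phi_e(i)=1$ if
$x_i\in V_n$. Then look among the first $n$ pairs of terms for a pair $s,t$
such that $h(s)\le_L h(t)$ has been enumerated, and some assignment $\alpha$
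to their variables, consistent with $U_n$ and $V_n$, has $s(\alpha)=1$ and
$t(\alpha)=0$. If there is one, extend $\phi_e$ so that it agrees with
$\alpha$, and stop.

If we stopped, then $v\equiv_L h(s)\le_L h(t)\equiv_L u$, which is false. So
we never stop, and this gives the second implication. Moreover $h$ sends $U$
into $[u]_L$ and $V$ into $[v]_L$, which gives the first.
\end{proof}

\section{Embeddings in all e.i.\ pre-lattices}

\subsection{Prime decompositions}

\begin{defn}
Let $S$ be a c.e.\ upper pre-semilattice. A set $P$ is \emph{$\vee$-prime} if
it is upward closed and $x\vee y\in P$ implies $x\in P$ or $y\in P$. We allow
$P=\emptyset$ and $P=\omega$. We say that $S$ has \emph{effective
$\vee$-decompositions} if from $a$ one can compute a number $n_a\ge1$ and
c.e.\ indices of $\vee$-prime sets $P_{a,i}$, $i<n_a$, such that
\[
\up a=\bigcap_{i<n_a}P_{a,i}.
\]
\emph{$\wedge$-prime} sets and \emph{effective $\wedge$-decompositions} are
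defined dually.
\end{defn}

Unions of $\vee$-prime sets are $\vee$-prime. We also need the following form
of prime avoidance.

\begin{lemma}\label{lem:avoid}
If $Q$ is $\vee$-prime and $a\in Q$, then $P_{a,i}\subseteq Q$ for some $i$.
\end{lemma}

\begin{proof}
Otherwise choose $c_i\in P_{a,i}\smallsetminus Q$ for each $i$. Then
$\bigvee_i c_i$ lies in every $P_{a,i}$, hence above $a$, hence in $Q$. So
some $c_i$ is in $Q$, a contradiction.
\end{proof}

These are our main results. Theorem~\ref{thm:semi} has of course a dual for
lower pre-semilattices.

\begin{thm}\label{thm:semi}
For a c.e.\ upper pre-semilattice $S$ the following are equivalent:
\begin{enumerate}
\item $S$ has a $\vee$-embedding in every non-trivial interval of every e.i.\
pre-lattice;
\item $S$ has a $\vee$-embedding in $\Ld$;
\item $S$ has effective $\vee$-decompositions.
\end{enumerate}
The embedding $f$ in \textup{(1)} can be chosen so that, for finite nonempty
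$B$, we have $\bigwedge_{b\in B}f(b)\le_L f(c)$ only if $b\le_S c$ for some
$b\in B$.
\end{thm}

\begin{thm}\label{thm:lat}
For a c.e.\ pre-lattice $K$ the following are equivalent:
\begin{enumerate}
\item $K$ has a lattice embedding in every non-trivial interval of every
e.i.\ pre-lattice;
\item $K$ has lattice embeddings in both $\Ld$ and $\Lnd$;
\item $K$ is distributive, it has effective $\vee$-decompositions and
effective $\wedge$-decompositions, and some $\omega$-c.e.\ set $J$ contains
every join-reducible element and no meet-reducible element.
\end{enumerate}
\end{thm}

In both theorems (1)$\Rightarrow$(2) is trivial.

\subsection{The conditions are necessary}

\begin{proof}[Proof of \textup{(2)}$\Rightarrow$\textup{(3)} in both theorems]
Let $f$ be a $\vee$-embedding in $\Ld$. For a finite set $E$ of variables
consider the c.e.\ set
\[
P_E=\{b:\textstyle\bigwedge E\le^d f(b)\}.
\]
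If $E$ meets $U$, then $P_E=\omega$. Otherwise
$P_E=\{b:f(b)(\alpha)=1\}$, where $\alpha$ is the least admissible assignment
that is $1$ on $E$. In either case $P_E$ is $\vee$-prime. Given $a$, compute
a disjunctive normal form $\bigvee_i\bigwedge E_i$ of the term $f(a)$. Then
$\bigcap_i P_{E_i}=\{b:f(a)\le^d f(b)\}=\up a$. Adding $\omega$ to the list
makes it nonempty. This settles Theorem~\ref{thm:semi}.

In Theorem~\ref{thm:lat}, the embedding in $\Ld$ gives distributivity and, by
the above argument and its dual, both kinds of decomposition. Let $f$ now be
a lattice embedding in $\Lnd$, and let $J$ be the set of $a$ such that $f(a)$
is join-reducible. Then $J$ contains the join-reducible elements of $K$, and
by Fact~\ref{fact:whitman} it contains no meet-reducible element.

Let $J_s(a)=1$ if $f(a)$ is join-reducible in $F^{nd}(U_s,V_s)$, and
$J_s(a)=0$ otherwise. This is decidable. Indeed, find a shortest term in the
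variables of $f(a)$ that is equivalent to $f(a)$. If it is formally a join
(a meet), then by minimality it is join-reducible (meet-reducible), and
otherwise it is a generator or a bound. By Fact~\ref{fact:whitman}, $f(a)$ is
join-reducible just in the first case. The value $J_s(a)$ depends only on
which variables of $f(a)$ lie in $U_s$ and which in $V_s$. So it converges to
$J(a)$, with at most one change for each variable of $f(a)$.
\end{proof}

\subsection{The conditions are sufficient}
We treat the two theorems together. In the \emph{semilattice case} $K$
satisfies (3) of Theorem~\ref{thm:semi}, and in the \emph{lattice case} it
satisfies (3) of Theorem~\ref{thm:lat}. A \emph{point} of $K$ is a
$\vee$-prime set which, in the lattice case, has $\wedge$-prime complement.

\begin{lemma}\label{lem:main}
There are disjoint c.e.\ sets $U,V$ and a computable map $g$ from $K$ to
terms such that:
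\begin{enumerate}[\upshape(i)]
\item as a map to $F^{nd}(U,V)$, $g$ preserves order and joins, and in the
lattice case also meets;
\item for every point $Q$ and finite set $B$ there is an admissible $\alpha$
such that $g(b)(\alpha)=1\Leftrightarrow b\in Q$ for all $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Between terms, $\le$ and $\equiv$ refer to $F^{nd}(U,V)$, for the sets $U,V$
that we enumerate. Between numbers, $<$ is the usual order of $\omega$.

A \emph{lower node} $\mu$ consists of a term $t_\mu$ and (an index of) an
upward closed c.e.\ set $P_\mu$, its \emph{label}. An \emph{upper node}
$\eta$ consists of a term $t_\eta$ and a downward closed c.e.\ label
$I_\eta$. In the course of time a node may be \emph{discarded}. A node that
is never discarded is \emph{permanent}.

By recursion on $a$ we compute the term $g(a)$ and finite sets of nodes
$N_0\subseteq N_1\subseteq\cdots$. The set $N_0$ consists of a lower node
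$(1,\emptyset)$ and an upper node $(0,\emptyset)$, both permanent. We shall
prove that each $N_a$ has the following properties, in which $\mu,\nu$ range
over its lower nodes and $\eta$ over its upper nodes.

\begin{enumerate}[(N1)]
\item If $P_\mu\cap I_\eta\ne\emptyset$, then $t_\mu\le t_\eta$.
\item Permanent lower nodes have $\vee$-prime labels, and every $\mu$
satisfies
\[
t_\mu\le\bigvee\{t_\nu:\nu\text{ is permanent and }P_\mu\subseteq P_\nu\}.
\]
In the lattice case the dual statement holds for upper nodes.
\item For $b<a$, there are a lower node $(g(b),\up b)$ and an upper node
$(g(b),\dn b)$.
\item For every point $Q$ there is an admissible $\alpha$ such that
$t_\mu(\alpha)=1$ implies $P_\mu\subseteq Q$, and $t_\eta(\alpha)=0$ implies
$I_\eta\cap Q=\emptyset$.
\end{enumerate}

These properties imply the lemma. By (N1) and (N3), $g$ preserves order. By
(N2) and (N3), $g(b\vee c)$ is below a join of terms $t_\nu$ whose labels are
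$\vee$-prime and contain $b\vee c$. Each such label contains $b$ or $c$, so
by (N1) each such $t_\nu$ is below $g(b)$ or $g(c)$. Thus $g$ preserves
joins. Meets are dual, and (ii) follows from (N3) and (N4).

\subsection*{Construction}
Suppose that $N_a$ is given. The \emph{guess} at stage $s$ is $\vee$ if
$J_s(a)=1$, and $\wedge$ otherwise. Let $m$ be the computable bound on the
number of its changes. In the semilattice case the guess is always $\vee$,
and $m=0$.

We prepare \emph{attempts} $0,\dots,m$, whose types alternate between $\vee$
and $\wedge$, starting with the guess at stage $0$. Attempt $k$ has a term
$T_k$. These terms are defined backwards from $T_{m+1}=0$, and we put
$g(a)=T_0$. We describe an attempt $k$ of type $\vee$; type $\wedge$ is dual.

Let $*$ be the pair $(t_*,P_*)=(T_{k+1},\emptyset)$, which does not count as
a node. For each $\nu$ that is either $*$ or a lower node of $N_a$, and each
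$i<n_a$, the attempt has a new lower node $\mu=\nu i$, called a \emph{child}
of $\nu$. Its term is
\[
t_\mu=t_\nu\wedge w_\mu\wedge
\bigwedge_{\eta\in N_a\text{ upper}}(t_\eta\vee z_{\mu,\eta}),
\]
where $w_\mu$ and the $z_{\mu,\eta}$ are new variables. Its label is the
upward closure of a set $E_\mu$ that we shall enumerate. Let $T_k$ be the
join of the terms of all these children.

The attempt also has a \emph{marker}. This is an upper node with term $g(a)$,
whose label is $\dn a$ if the attempt is ever started, and is empty
otherwise. The set $N_{a+1}$ consists of $N_a$, the children and markers of
all the attempts, and two \emph{principal nodes}: a lower node
$(g(a),\up a)$ and an upper node $(g(a),\dn a)$. The principal nodes are
discarded at once.

Attempt $0$ starts at stage $0$. An attempt does nothing before it starts or
after it ends. While it runs, each undiscarded child $\mu=\nu i$ copies
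$P_\nu\cup P_{a,i}$ into $E_\mu$, finitely many elements per stage, except
when this copying is suspended. It also puts $z_{\mu,\eta}$ into $U$ on
seeing that $P_\mu$ meets $I_\eta$.

A child $\mu$ can be discarded in two ways. We \emph{kill} it by putting
$w_\mu$ into $U$. We \emph{open} it by putting into $V$ the variable $w_\mu$
and all the $z_{\mu,\eta}$ that are not yet in $U$. After this, neither
$E_\mu$ nor the variables of $\mu$ are touched again. The running attempt
obeys three rules.

\begin{enumerate}[(R1)]
\item If $\nu\in N_a$ has been discarded, kill its undiscarded children.
\item If $a$ has appeared in $P_\nu$ and the children of $\nu$ are
undiscarded, suspend their copying. Wait for an $i$ such that the finite set
$E_{\nu i}$ is contained in $P_\nu$. Then open $\nu i$ and kill the other
children of $\nu$.
\item As long as the guess is $\wedge$, suspend the copying of the children
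of $*$, and search for an $i$ with $E_{*i}\subseteq\up a$. If the guess
returns to $\vee$ first, resume copying. If $i$ is found, open $*i$, kill all
other undiscarded children of the attempt, and discard its marker. The
attempt ends, and the next one starts.
\end{enumerate}

An attempt starts when the guess equals its type, and can end only when the
guess differs from its type. So attempt $m$ cannot end, and some attempt is
the \emph{last} one to start. The procedure for $a$ consults only the
enumerations associated with $K$ and with $N_a$. Running the procedures for
all $a$ in parallel, we obtain disjoint c.e.\ sets $U,V$.

\subsection*{Verification}
Clearly $N_0$ satisfies (N1)--(N4). Assume that $N_a$ does, and call its
nodes \emph{old}. In the lattice case the hypotheses and the construction are
self-dual, so we may assume that the last attempt has type $\vee$. Let $T$ be
its term, and put
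\begin{align*}
\ell&=\bigvee\{t_\nu:\nu\text{ an old lower node},\ a\in P_\nu\},\\
r&=\bigwedge\{t_\eta:\eta\text{ an old upper node},\ a\in I_\eta\}.
\end{align*}
By (N1) we have $\ell\le r$.

\begin{claim}\label{claim:open}
Let $\mu$ be an opened child in an attempt $k$ of type $\vee$. If $\mu$ is a
child of an old node $\nu$, then $a\in P_\nu$, $P_\mu\subseteq P_\nu$ and
$t_\mu\equiv t_\nu$. If $\mu$ is a child of $*$, then $P_\mu\subseteq\up a$
and $T_{k+1}\wedge r\le t_\mu\le T_{k+1}$.
\end{claim}

\begin{proof}
The statements about labels follow from (R2) and (R3). Up to equivalence,
$t_\mu$ is the meet of the term of its parent with some terms $t_\eta$ such
that $I_\eta$ meets $P_\mu$. In the first case each such $I_\eta$ meets
$P_\nu$, so $t_\nu\le t_\eta$ by (N1). In the second case each such $I_\eta$
contains $a$, so $r\le t_\eta$.
\end{proof}

\begin{claim}\label{claim:last}
The guess is eventually $\vee$, and the following hold in the last attempt.
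\begin{enumerate}[\upshape(a)]
\item Each permanent old lower node $\nu$ with $a\in P_\nu$ has an opened
child.
\item If a child $\mu=\nu i$ is permanent, then $P_\mu=P_\nu\cup P_{a,i}$,
and this set is $\vee$-prime and contains $a$. Also $t_\mu\le t_\eta$ for
each old $\eta$ such that $I_\eta$ meets $P_\mu$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that the guess is eventually $\wedge$. Then we are in the lattice
case and $a\notin J$, so $a$ is not join-reducible. By distributivity $\up a$
is $\vee$-prime, so by Lemma~\ref{lem:avoid} it contains some $P_{a,i}$, and
hence $E_{*i}$. Then (R3) ends the last attempt, which is impossible.

In (a), the set $P_\nu$ is $\vee$-prime by (N2), so it contains some
$P_{a,i}$, and hence $E_{\nu i}$. Thus the wait in (R2) ends.

In (b), by (R1) and (a), either $\nu=*$ or $\nu$ is permanent with
$a\notin P_\nu$. So $P_\nu$ is $\vee$-prime, and from some stage on the
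copying of $\mu$ is not suspended. This gives the statements about $P_\mu$.
If $I_\eta$ meets $P_\mu$, then $z_{\mu,\eta}\in U$, and so
$t_\mu\le t_\eta$.
\end{proof}

\begin{claim}\label{claim:T}
We have $\ell\le T\le r$, and every attempt that starts has term equivalent
to $T$. In particular $g(a)\equiv T$.
\end{claim}

\begin{proof}
In the last attempt, killed children have term $\equiv0$, opened children
have term $\le\ell$, and permanent children have term $\le r$. So $T\le r$.
By (N2), $\ell$ is equivalent to the join of the terms of the permanent old
$\nu$ with $a\in P_\nu$. Hence $\ell\le T$ by Claims~\ref{claim:open}
and~\ref{claim:last}(a).

Now suppose that attempt $k$ ends and that $T_{k+1}\equiv T$. Let it have
type $\vee$. By Claim~\ref{claim:open} and $T\le r$, the opened child of $*$
has term $\equiv T$. Every other child has term $\le\ell\le T$. So
$T_k\equiv T$. For type $\wedge$ the argument is dual, and uses only
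$\ell\le T\le r$. The claim follows by backward induction.
\end{proof}

Say that a lower node $\mu$ is \emph{dominated} by a lower node $\nu$ if
$t_\mu\le t_\nu$ and $P_\mu\subseteq P_\nu$, and dually for upper nodes. Call
a new node \emph{essential} if it is principal or is a permanent child in the
last attempt.

A new lower node that is not essential has term $\equiv0$, or is dominated by
an old node or by the principal lower node. Indeed, nodes with empty label
are dominated by $(1,\emptyset)$, markers of started attempts duplicate a
principal node, and opened children are covered by Claims~\ref{claim:open}
and~\ref{claim:T}. The dual holds for upper nodes. Hence in checking (N1),
(N4) and the inequalities in (N2), we need only consider old and essential
nodes. Property (N3) is clear.

\emph{Property \textup{(N1)}.} For an essential lower node and an old upper
node, use Claim~\ref{claim:last}(b) or $g(a)\le r$. The only essential upper
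node is $(g(a),\dn a)$. If $P_\mu$ meets $\dn a$, then $a\in P_\mu$. So
$t_\mu\le\ell\le g(a)$ if $\mu$ is old, and $t_\mu\le T\equiv g(a)$ if $\mu$
is essential.

\emph{Property \textup{(N2)}.} A new permanent lower node either has empty
label or is as in Claim~\ref{claim:last}(b). So its label is $\vee$-prime,
and its inequality is trivial. For the principal lower node, $g(a)\equiv T$
is below the join of $\ell$ and the terms of the permanent children in the
last attempt. Thus it is below a join of terms of permanent nodes whose
labels contain $a$.

In the lattice case we must also check the dual. The only new permanent upper
node with nonempty label is the marker $(g(a),\dn a)$ of the last attempt.
Since $a\in J$, the element $a$ is not meet-reducible, so $\dn a$ is
$\wedge$-prime by distributivity. This marker also witnesses the inequality
for the principal upper node.

\emph{Property \textup{(N4)}.} Given $Q$, take an assignment $\alpha$ that
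works for $N_a$. The new variables do not occur in old terms, so we may
change $\alpha$ on those of them that are outside $U\cup V$. For each
permanent child $\mu$ in the last attempt, give the value $0$ to $w_\mu$, and
the value $1$ to all $z_{\mu,\eta}\notin U$.

If $a\notin Q$, then $\ell(\alpha)=0$, hence $g(a)(\alpha)=0$, and all
essential nodes satisfy (N4).

If $a\in Q$, choose $i$ with $P_{a,i}\subseteq Q$. Let $\mu$ be the $i$th
child, in the last attempt, of the node $(1,\emptyset)\in N_0$. It is
permanent and has label $P_{a,i}$. Change the value of $w_\mu$ to $1$. If
$z_{\mu,\eta}\in U$, then $I_\eta$ meets $Q$, so $t_\eta(\alpha)=1$. Hence
$t_\mu(\alpha)=1$ and $g(a)(\alpha)=1$. Again all essential nodes satisfy
(N4).
\end{proof}

\begin{proof}[Proof of \textup{(3)}$\Rightarrow$\textup{(1)} in both theorems]
Take $U,V,g$ from Lemma~\ref{lem:main}, and then $h$ from
Lemma~\ref{lem:sandwich}. The function $f=h\circ g$ maps into $[u,v]_L$ and
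preserves the order and the relevant operations.

In the semilattice case, suppose that no $b\in B$ is below $c$. The
complement of $\dn c$ is a point that contains $B$ and not $c$. So
$\bigwedge_{b\in B}g(b)\not\le^d g(c)$, and therefore
$\bigwedge_{b\in B}f(b)\not\le_L f(c)$. Taking $B$ to be a singleton shows
that $f$ is an embedding.

In the lattice case, if $b\not\le_K c$, then the Prime Filter Theorem for
distributive lattices gives a point that contains $b$ and not $c$. In the
same way $f(b)\not\le_L f(c)$.
\end{proof}

\subsection{Consequences and examples}
The theorem of Andrews and Sorbi is the case of the next corollary in which
$A$ and $B$ are singletons.

\begin{cory}\label{cor:free}
Let $L$ be an e.i.\ pre-lattice, $u<_L v$, and $R$ a c.e.\ pre-order. There
is a computable $f:\omega\to[u,v]_L$ such that for all finite nonempty $A,B$,
\[
\bigwedge_{a\in A}f(a)\le_L\bigvee_{b\in B}f(b)
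\ \Leftrightarrow\ (\exists a\in A)(\exists b\in B)[a\le_R b].
\]
\end{cory}

\begin{proof}
Let $S$ consist of the finite nonempty sets, with union as join, and with
$A\le_S B$ if each member of $A$ is $R$-below some member of $B$. Each
$\up\{a\}$ is $\vee$-prime, and $\up A=\bigcap_{a\in A}\up\{a\}$. Apply
Theorem~\ref{thm:semi}, including its last sentence, and restrict the
embedding to singletons.
\end{proof}

\begin{eg}
If $a$ has a decomposition of length $n$ and $a\equiv\bigvee B$, then $a$ is
equivalent to the join of at most $n$ members of $B$: choose one in each
$P_{a,i}$. So an infinite Boolean algebra has no $\vee$-embedding in $\Ld$.

In the other direction, every finite product of c.e.\ linear pre-orders has
decompositions of both kinds, given by the coordinates. So it embeds in every
e.i.\ pre-lattice as an upper pre-semilattice, and also as a lower one. For a
c.e.\ linear pre-order $C$, the product $2\times C$ embeds as a lattice: take
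$J=\{1\}\times C$. A finite lattice embeds in every e.i.\ pre-lattice exactly
when it is distributive and no element is both join- and meet-reducible.
\end{eg}

The bound on the number of changes in Theorem~\ref{thm:lat} cannot be
dropped.

\begin{eg}
Let $A_s$ be a computable approximation to a set $A$. Build a c.e.\
pre-lattice $K$ as a linear sum $B_0\oplus B_1\oplus\cdots$ of four-element
Boolean lattices. A fixed number $a_n$ names the top of $B_n$ while
$n\in A_s$, and its bottom otherwise. Whenever $A_s(n)$ changes, collapse
$B_n$ to $a_n$ and rebuild it with three new numbers. The join-reducible
elements are the tops of the summands, and the meet-reducible ones are the
bottoms.

Let $Y_n$ (respectively $Z_n$) be the upward closure of $a_n$ together with
all numbers that ever name the left (respectively right) atom of $B_n$. These
two sets decompose $\up a_n$. Any other number $x$ is introduced in some
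$B_n$ as the join of one or two elements $y$ that are not join-reducible
there. For each such $y$ list $Y_n\cup\up y$, $Z_n\cup\up y$, and a set that
copies $\up y$ but becomes $\omega$ if $B_n$ collapses again. This list
decomposes $\up x$ whether or not the collapse occurs. The
$\wedge$-decompositions are dual.

A set $J$ as in Theorem~\ref{thm:lat} must satisfy
$a_n\in J\Leftrightarrow n\in A$. So if $A$ is not $\omega$-c.e., then $K$
does not embed in every e.i.\ pre-lattice. If the approximation witnesses
that $A$ is $\omega$-c.e., then the set of tops is $\omega$-c.e., and $K$
does embed in all of them.
\end{eg}

\section{E.i.\ distributive pre-lattices}

For a c.e.\ pre-order $R$, let $D(R)$ be the free distributive pre-lattice
over $R$. It consists of the lattice terms in the elements of $R$, ordered by
validity under all order-preserving maps $R\to\{0,1\}$. By normal forms its
ordering is determined by the equivalence in Corollary~\ref{cor:free}. For
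distributive targets that corollary is best possible, in the following sense.

\begin{thm}\label{thm:distr}
For a c.e.\ pre-lattice $K$ the following are equivalent:
\begin{enumerate}
\item $K$ has a lattice embedding in every non-trivial interval of every
e.i.\ distributive pre-lattice;
\item $K$ has a lattice embedding in $\Ld$;
\item $K$ has a lattice embedding in $D(R)$ for some c.e.\ pre-order $R$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial. In $\Ld$, a meet of members
of $\{0,1,x_0,x_1,\dots\}$ is below a join of such members only if one of the
former is below one of the latter. So $\Ld$ is $D(R)$ for the pre-order $R$
induced on this set, which gives (2)$\Rightarrow$(3). For
(3)$\Rightarrow$(1), extend the function of Corollary~\ref{cor:free} to terms
and use normal forms.
\end{proof}

One might expect an intrinsic criterion to result from deleting the set $J$
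in Theorem~\ref{thm:lat}. This is false. The example is built through its
dual ordered space, in the sense of Priestley~\cite{Priestley}.

\begin{thm}\label{thm:counter}
Some c.e.\ distributive pre-lattice has effective $\vee$-decompositions and
effective $\wedge$-decompositions, but no lattice embedding in $\Ld$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the six-element partial order $0<p,q<p',q'<1$. Call $0,p,q$
\emph{low} and the other letters \emph{high}. Let $x,y\in\Sigma^n$, where
$n\le\omega$, first differ at $k$. Put $x\prec y$ if $x(k)<y(k)$ and either
$x$ is low from position $k$ on, or $y$ is high from position $k$ on.

This relation is transitive. Suppose that $x\prec y$ at $k$ and $y\prec z$ at
$k'$, where by duality $k\le k'$. Then $x,z$ first differ at $k$, and
$x(k)<z(k)$. If $x$ is not low from $k$ on, then $y$ is high from $k$ on, and
therefore so is $z$. Note also that for infinite sequences, $x\preceq y$
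holds if and only if it holds for all restrictions to a common finite length.

For $A\subseteq\Sigma^n$ let $[A]$ be the set of infinite extensions of
members of $A$. The sets $[A]$ with $A$ upward closed form a computable
lattice $\mathcal D$ of clopen upward closed sets. If $x\not\preceq y$, then
some member of $\mathcal D$ contains $x$ and not $y$.

We define a $\Pi^0_1$ class $X\subseteq\Sigma^\omega$. For a string $\sigma$
of length $2\langle e,j\rangle$, wait for $W_e$ to enumerate the code of
$d_p=[\{\tau:\tau\succeq\sigma p\}]$ or of
$d_q=[\{\tau:\tau\succeq\sigma q\}]$. If $d_p$ appears first, remove the
extensions of $\sigma0$ and $\sigma q$. If $d_q$ appears first, remove those
of $\sigma0$ and $\sigma p$. At length $2\langle e,j\rangle+1$ act dually on
the high letters, using the complements of the downward closures of
$\sigma p'$ and $\sigma q'$. This achieves the following.
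\begin{itemize}
\item[$(\dagger)$] If $x\in X$ is eventually low, then
$\{d\in\mathcal D:x\notin d\}$ is not c.e. If $x\in X$ is eventually high,
then $\{d\in\mathcal D:x\in d\}$ is not c.e.
\end{itemize}
Indeed, suppose that the first set is $W_e$. Take $\sigma\subset x$ of length
$2\langle e,j\rangle$ such that $x(|\sigma|)$ is low. Then $x$ avoids $d_p$
or $d_q$, so the wait ends, say with $d_p\in W_e$. The only low letter left
after $\sigma$ is $p$, so $x\in d_p$, a contradiction. The second statement
is dual.

Let $K$ be $\mathcal D$ pre-ordered by $d\le_K e\Leftrightarrow d\cap
X\subseteq e$. This relation is c.e.\ by compactness. After each surviving
string there is a least surviving letter, which is low, and a greatest one,
which is high. So each nonempty $[\sigma]\cap X$ has a least and a greatest
element. Hence the c.e.\ set $\{e:[\sigma]\cap X\subseteq e\}$ is
$\vee$-prime. These sets, for $\sigma\in A$, together with $\mathcal D$
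itself, decompose $\up[A]$. The $\wedge$-decompositions are dual.

Suppose that $f$ is a lattice embedding of $K$ in $\Ld$. We work in the space
of admissible assignments. Let $C$ be the clopen set of those $\alpha$ with
$f(\emptyset)(\alpha)=0$ and $f(\Sigma^\omega)(\alpha)=1$. For $\alpha\in C$,
the set $\{d:f(d)(\alpha)=1\}$ is a proper nonempty prime filter of $K$. By
compactness there is a unique $\Phi(\alpha)\in X$ such that
\[
\Phi(\alpha)\in d\ \Leftrightarrow\ f(d)(\alpha)=1
\qquad(d\in\mathcal D).
\]
The map $\Phi$ is continuous and order-preserving. Its range is infinite,
because $f$ is an embedding and $K$ has infinitely many classes.

Since $C$ is a finite union of basic open sets, $\Phi$ is non-constant on one
of them. By continuity it takes different values there at two assignments
that differ in finitely many variables, and hence at two that differ in a
single variable $x_j$. Write $\alpha'$ for the result of raising
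$\alpha(x_j)$ to $1$. By continuity again, there are a nonempty basic open
set $O$ and a number $k$ such that for all $\alpha\in O$ we have
$\alpha,\alpha'\in C$ and $\Phi(\alpha)\prec\Phi(\alpha')$, with first
difference at $k$.

Thus $O$ is the union of two closed sets. On the first, $\Phi(\alpha)$ is low
from $k$ on, and on the second, $\Phi(\alpha')$ is high from $k$ on. One of
the two has nonempty interior. If the first does, it contains an $\alpha$
whose set of false variables is a finite variant of $U$. Then
$\{d:f(d)(\alpha)=0\}$ is c.e., contrary to $(\dagger)$. If the second does,
it contains an $\alpha$ whose set of true variables is a finite variant of
$V$. Then $\{d:f(d)(\alpha')=1\}$ is c.e., again contrary to $(\dagger)$.
\end{proof}

\section{Doing without meets}\label{sct:meets}

We recall three notions from the theory of ceers; see~\cite{ceers}. The
second is due to Montagna~\cite{Montagna}.

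\begin{defn}
A ceer $E$ with at least two classes is:
\begin{itemize}
\item \emph{precomplete} if there is a computable $k$ such that
$k(e,x)\mathrel{E}\phi_e(x)$ whenever $\phi_e(x)$ converges;
\item \emph{uniformly finitely precomplete} (\emph{u.f.p.}) if there is a
computable $k$, called a \emph{totalizer}, such that
$k(D,e,x)\mathrel{E}\phi_e(x)$ whenever $\phi_e(x)$ converges and is
$E$-equivalent to a member of the finite set $D$;
\item \emph{uniformly effectively inseparable} (\emph{u.e.i.}) if there is a
partial computable $\pi$ such that $\pi(a,b,\cdot,\cdot)$ is productive for
$([a]_E,[b]_E)$ whenever these classes are distinct.
\end{itemize}
These terms are applied to a pre-structure $L$ through $\equiv_L$.
\end{defn}

Each property implies the next~\cite{ceers}. Under the strongest one the
obstructions of Theorems~\ref{thm:semi} and~\ref{thm:distr} disappear. For
the lattices of $\Sigma_n$ sentences over extensions of Elementary
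Arithmetic, which are precomplete by Visser~\cite{Visser}, part (2) below is
known from Montagna and Sorbi~\cite{MS} and Shavrukov~\cite{Shavrukov}.

\begin{thm}\label{thm:precomplete}
Let $L$ be a precomplete c.e.\ upper pre-semilattice.
\begin{enumerate}
\item Every c.e.\ upper pre-semilattice has a $\vee$-embedding in $L$. If $L$
is a c.e.\ pre-lattice, this holds in every non-trivial interval.
\item If $L$ is a c.e.\ distributive pre-lattice, then every c.e.\
distributive pre-lattice has a lattice embedding in every non-trivial
interval of $L$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K$ be the structure to be embedded, and fix $u<_L v$. Define the points
of $K$ as before, using the semilattice case for (1) and the lattice case for
(2). They form a $\Pi^0_1$ class, so they are the paths of a computable tree
$\mathcal T\subseteq2^{<\omega}$.

Let $k$ witness precompleteness, and let $e$ be an index that we control.
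Consider the elements $u\vee k(e,x)$, or $u\vee(v\wedge k(e,x))$ if $L$ has
meets. By defining $\phi_e(x)$ we can \emph{set} such an element, once, to be
equivalent to any element above $u$ (and below $v$, if $L$ has meets). Use
distinct values of $x$ to get elements $y_\sigma$ for
$\sigma\in2^{<\omega}$, and in case (2) also $r_n$ for $n\in\omega$. In case
(1) let $r_0=u$. Define
\[
f(a)=r_0\vee\bigvee\{y_\sigma:|\sigma|=a+1,\ \sigma(a)=1\}.
\]

At stage $n$, look for $a,b<n$ and $\tau\in\mathcal T$ of length $n$ such
that $\tau(a)=1$, $\tau(b)=0$, and $f(a)\le_L f(b)$ has been enumerated. If
they exist, set $y_\tau$ to $v$, set the other $y_\sigma$ with $|\sigma|=n$
to $u$, in case (2) set $r_n$ to $u$, and stop. Otherwise, for $|\sigma|=n$,
set $y_\sigma$ to $y_{\sigma0}\vee y_{\sigma1}$ if $\sigma\in\mathcal T$, and
to $u$ if not. In case (2) also set $r_n$ to
\[
r_{n+1}\vee\bigvee\{y_\sigma\wedge y_\rho:
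|\sigma|=|\rho|=n,\ \sigma\ne\rho\}.
\]

Suppose that we stop at stage $n$. By downward induction on $|\sigma|\le n$,
we have $y_\sigma\equiv_L v$ if $\sigma\subseteq\tau$, and
$y_\sigma\equiv_L u$ otherwise. It follows that $r_0\equiv_L u$. So
$v\equiv_L f(a)\le_L f(b)\equiv_L u$, a contradiction. Hence we never stop.
If $a\not\le_K b$, then some point contains $a$ and not $b$, and so
$f(a)\not\le_L f(b)$.

Since we never stop, for every $n>a$ we have
\[
f(a)\equiv_L r_0\vee
\bigvee\{y_\sigma:\sigma\in\mathcal T,\ |\sigma|=n,\ \sigma(a)=1\}.
\]
Fix $a,b$. By K\"onig's Lemma, all sufficiently long $\sigma\in\mathcal T$
satisfy $\sigma(a\vee b)=\max(\sigma(a),\sigma(b))$, and also
$\sigma(a)\le\sigma(b)$ if $a\le_K b$. So $f$ preserves joins and order. In
case (2) they also satisfy $\sigma(a\wedge b)=\min(\sigma(a),\sigma(b))$.
Moreover $y_\sigma\wedge y_\rho\le_L r_0$ for distinct $\sigma,\rho$ of equal
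length. By distributivity $f$ preserves meets.
\end{proof}

A variant of the free semilattice example of~\cite{AS} shows that
precompleteness cannot be weakened to uniform finite precompleteness.

\begin{obs}
Some u.f.p.\ c.e.\ bounded upper pre-semilattice has no infinite descending
chain. In particular it does not embed all c.e.\ pre-orders.
\end{obs}

\begin{proof}
Start with the free bounded upper semilattice on $x_0,x_1,\dots$. Assign to
each triple $(D,e,x)$, computably and injectively, a variable $k(D,e,x)$ of
larger index than all variables occurring in $D$. If we see $\phi_e(x)$
converge and become equivalent to a member of $D$, impose the relation
$k(D,e,x)\equiv d$ for the first such member $d$. Then $k$ is a totalizer.

Each relation defines a variable in terms of earlier ones, and no variable is
defined twice. So the quotient is free on the undefined variables. In it,
each element other than $1$ has only finitely many predecessors.
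\end{proof}

\section{Doing without operations}

A u.e.i.\ c.e.\ pre-lattice is u.f.p.~\cite{AS}. We show that this fails for
ceers in general.

\begin{thm}\label{thm:uei}
There is a u.e.i.\ ceer that is not u.f.p.
\end{thm}

\begin{proof}
Fix a computable injection $\pi(a,b,i,j)>a,b$ with computable, coinfinite
range. We build in stages a directed graph on $\omega$. At any time each
number is in one of three states:
\begin{itemize}
\item \emph{pending}: it is some $\pi(a,b,i,j)$, and it has arrows to its
\emph{arguments} $a$ and $b$;
\item \emph{attached}: it has exactly one arrow, which will never change;
\item \emph{free}: it has no arrows.
\end{itemize}
Initially the numbers in the range of $\pi$ are pending and the others are
free. Let $E$ be the ceer generated by the arrows out of attached numbers.

We say that $x$ \emph{reaches} $y$ if there is a directed path, possibly
empty, from $x$ to $y$. The graph will always be acyclic, and at each stage
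it differs finitely from the initial graph. So each number reaches a finite
set, which we can compute. The \emph{root} of $x$ is the first unattached
number met by following arrows from $x$. Two numbers are currently equivalent
if and only if they have the same root. A set is \emph{closed} if no arrow
leaves it.

\subsection*{Making $E$ u.e.i}
At the beginning of stage $s$, consider each pending $\pi(a,b,i,j)<s$. If it
is in $W_{i,s}$, attach it to $b$. Otherwise, if it is in $W_{j,s}$, attach
it to $a$. These actions only delete arrows, and do not affect free numbers.

The strategies below change a pending number only by making it free, and only
when its arguments are equivalent. So suppose that $[a]_E\ne[b]_E$, and that
$W_i\supseteq[a]_E$ and $W_j\supseteq[b]_E$ are disjoint. If $\pi(a,b,i,j)$
were in $W_i$, it would be attached to $b$ and so lie in $W_j$, and
symmetrically. Hence it lies in neither set, as required.

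\subsection*{Making $\phi_n$ fail to be a totalizer}
Let $e$ be an index that we control by the Recursion Theorem. The strategy
for $n$ chooses a new number $x$, and two distinct free numbers $a,b$ that no
stronger strategy protects. It protects $\{a,b\}$ and waits for
$c=\phi_n(\{a,b\},e,x)$ to converge. Then there are two cases.

\emph{Case 1: $c$ does not reach some $d\in\{a,b\}$.} Define $\phi_e(x)=d$.
Protect the disjoint closed sets $\{d\}$ and $\{y:c\text{ reaches }y\}$.

\emph{Case 2: $c$ reaches both $a$ and $b$.} Then the root $r$ of $c$ reaches
both, so $r$ is pending. Let $N$ be the set of numbers other than $r$ that
$r$ reaches. It contains $a$, and it is closed by acyclicity. We now make $r$
free while keeping $N$ closed. Starting with $z=a$, repeat the following
step, in which $z\in N$ is free and is reached from $r$.

Among the pending numbers that are reached from $r$ and reach $z$, choose
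one, $y$, that reaches none of the others. If an argument of $y$ reaches $z$,
then its root reaches $z$ and so is not pending; hence its root is $z$. At
least one argument of $y$ does reach $z$. If the other argument $w$ does not,
attach $z$ to $w$. This creates no cycle, and $w\in N$. Now the two arguments
of $y$ have the same root, and we make $y$ free. If $y\ne r$, repeat the step
with $y$ in place of $z$.

Each step lowers the number of pending elements of $N\cup\{r\}$, so the
process ends with $y=r$. Define $\phi_e(x)=a$, and protect the disjoint
closed sets $N\ni a$ and $\{r\}$.

\subsection*{Verification}
At each stage the strongest strategy that needs to choose its numbers, or
whose wait has just ended, acts and initializes all weaker strategies. Each
strategy therefore acts finitely often.

In Case 2 a strategy changes only the states of $a$, of a number reaching
$a$, of a number reaching that one, and so on. The sets protected by stronger
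strategies are closed and do not contain $a$, so they contain none of these
numbers. Thus, until a strategy is initialized, its protected sets remain
closed. In particular its numbers $a,b$ stay free while it waits.

Consider the strategy for $n$ after its last initialization. If it waits
forever, then $\phi_n$ is not total. Otherwise $\phi_e(x)\in\{a,b\}$, and the
roots of $\phi_e(x)$ and $c$ lie in disjoint closed sets at all later stages.
So these two numbers are not $E$-equivalent, and $\phi_n$ is not a totalizer.
This also shows that $E$ has at least two classes.
\end{proof}

\section{Some applications}

Let $T$ be a consistent c.e.\ extension of Robinson's $R$ or $Q$, and let
$n\ge1$. The $\Sigma_n$ sentences, ordered by provable implication in $T$,
form an e.i.\ distributive pre-lattice~\cite{AS}. So do all sentences over a
consistent c.e.\ intuitionistic extension of Heyting Arithmetic~\cite{AS}.
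Theorems~\ref{thm:semi} and~\ref{thm:distr} therefore give the following.

\begin{cory}
Every non-trivial interval of any of these pre-lattices of sentences admits:
\begin{enumerate}
\item a $\vee$-embedding of every c.e.\ upper pre-semilattice with effective
$\vee$-decompositions;
\item a lattice embedding of the free distributive pre-lattice over every
c.e.\ pre-order.
\end{enumerate}
\end{cory}

\end{document}
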